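\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\bV}{{\bf V}}
\newcommand{\FR}{{\cal F}}
\newcommand{\GR}{{\cal G}}
\newcommand{\JR}{{\cal J}}
\newcommand{\MR}{{\cal M}}
\newcommand{\UR}{{\cal U}}
\newcommand{\VR}{{\cal V}}
\newcommand{\ep}{\epsilon}
\newcommand{\Vex}{\operatorname{Vex}}
\newcommand{\QED}{\hfill $\Box$\medskip}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}

\title{A short proof of the martingale formula for games with incomplete
information and continuous types.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent Abstract: Consider a zero-sum game in continuous time whose running
payoff depends on a random parameter in $\R^N$, known to one player only.
Cardaliaguet and Rainer showed that its value is the minimum of an integral cost
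over measure-valued martingales. We give a short proof of this theorem. It rests
on one deterministic inequality on a finite dimensional simplex, which provides
an explicit $\ep$-optimal pure strategy for the uninformed player. The formula
and the existence of the value are obtained together, without filtering, minimax
theorem or viscosity solutions. We also prove directly that the minimum is
attained.

\vspace{3mm}

\noindent{\bf A.M.S. classification:} 91A05, 91A23, 60G57

\section{Introduction.}

This note is about a game in which Player 1 minimizes, and Player 2 maximizes,
the expectation of $\int_{t_0}^T\ell(X,s,u(s),v(s))\,ds$. Each of them sees the
control of the other. The type $X\in\R^N$ is disclosed to Player 1, while
Player 2 knows only its law $m$.

The model descends from the repeated games of Aumann and Maschler \cite{AM},
whose continuous time theory begins with Cardaliaguet \cite{C07}. Its value is
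\begin{equation}\label{formula}
\min_M E\Big[\int_{t_0}^T H(s,M_s)\,ds\Big],
\end{equation}
where $M$ runs over the martingales of probability measures with mean $m$, and
$H(s,\mu)$ is the value of the one-shot game averaged by $\mu$. This is due to
Cardaliaguet and Rainer, in \cite{CR09} for finitely many types and in
\cite[Theorems 3.2 and 3.3]{CR12} in general.

The difficulty is to show that Player 2 can obtain (\ref{formula}). Both proofs
of \cite{CR09} rely on the description of the value as a viscosity solution.
The proof of \cite{CR12} fixes a strategy of Player 1 and builds, by a joint
induction, the conditional law of $X$ given the play in continuous time and a
delayed best reply to it. This identifies only the upper value; the existence of
the value is imported from the finite case through Lipschitz estimates. For
related limits of discrete time games, Cardaliaguet, Rainer, Rosenberg and
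Vieille \cite{CRRV} and Gensbittel and Rainer \cite{GR} combine a Bayesian reply,
a bound on the variation of the beliefs and the minimax theorem.

In the proof below, Player 2 computes no conditional law and does not need to know
the strategy of his opponent. He groups the types into finitely many cells and
records the payoff accumulated in each cell. At each step he minimizes a strongly
convex function on the simplex, and plays optimally in the one-shot game given
by the minimizer. A telescoping sum (Lemma \ref{key}) shows that he secures
(\ref{formula}) up to a small error. As this bounds the \emph{lower} value, it
also proves that the value exists (Theorem \ref{main}).

The ingredients have a history. Splitting, and the use of a supporting hyperplane
as a target for vector payoffs, come from \cite{AM} and Blackwell \cite{Bl}. The
scheme (\ref{scheme}) is essentially that of Souqui\`ere \cite{Sou}, and its
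martingale appears in \cite{CR09}. For finitely many types,
\cite[Section 2.1]{CR09} also refers to a construction by approachability of an
optimal strategy for Player 2, which we have not consulted. The rule used in
Lemma \ref{key} is a form of ``follow the regularized leader''
\cite[Chapter 5]{Ha}, and is akin to extremal aiming \cite{KS}. The strategy of
Player 1 is that of \cite{CR12}, sampled in time as in \cite{CRRV}. Our
contribution is to apply the regularized rule to the scheme itself, so that
nothing has to be known beforehand about the value or the convergence of the
scheme.

Section 2 contains the model and the lemma. Section 3 proves the formula, and
then two complements: the formula for the upper value without Isaacs' condition,
and the existence of a minimizer, for which we do not need the crossing estimates
of \cite{MZ} used in \cite{CR12}. Section 4 recovers the characterization of the
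value as a largest subsolution. The dual solutions of \cite[Section 4.2]{CR12}
are not discussed.

\section{Notations and preliminaries.}

Let $\Delta(\R^N)$ be the space of Borel probabilities on $\R^N$ with the weak
topology, and $\Pi_2$ the set of those with a finite second moment. The action
sets $U$ and $V$ are compact subsets of Euclidean spaces. The map
$\ell:\R^N\times[0,T]\times U\times V\to\R$ is continuous and $|\ell|\le C$ for
some $C>0$. The Lipschitz assumption of \cite{CR12} is not needed before
Section 4. For $\mu\in\Delta(\R^N)$ we put
\[
\ell(\mu,s,a,b)=\int\ell(x,s,a,b)\,d\mu(x),\qquad
H(s,\mu)=\min_{a\in U}\max_{b\in V}\ell(\mu,s,a,b).
\]
Both maps are continuous and bounded by $C$. Isaacs' condition, a standing
assumption in \cite{CR12}, reads
\begin{equation}\label{isaacs}
H(s,\mu)=\max_{b\in V}\min_{a\in U}\ell(\mu,s,a,b)\qquad
\forall (s,\mu)\in[0,T]\times\Pi_2 .
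\end{equation}
We fix $m\in\Pi_2$ and $t_0\in[0,T)$, the case $t_0=T$ being trivial. For a
subdivision $t_0<t_1<\dots<t_n=T$ we write $S_k=[t_k,t_{k+1})$,
$\tau_k=t_{k+1}-t_k$ and $\tau=\max_k\tau_k$.

\paragraph{The game.}
Let $\UR$ and $\VR$ be the Polish spaces of measurable controls from $[t_0,T]$ to
$U$ and $V$, with the $L^1$ distance. Controls which agree a.e.\ are identified.
A pure strategy of Player 1 along a subdivision is a Borel map
$\alpha:\VR\to\UR$ such that, for each $k$, the restriction of $\alpha(v)$ to
$[t_0,t_{k+1}]$ depends only on that of $v$ to $[t_0,t_k]$. A pure strategy of
Player 2 is a Borel map $\beta:\UR\to\VR$ such that, if $u=u'$ on $[t_0,t]$, then
$\beta(u)=\beta(u')$ on $[t_0,(t+\delta)\wedge T]$ for some
$\delta=\delta(t,u,u')>0$. If two controls agree up to $t_k$, their images by
$\alpha\circ\beta$ agree up to $t_{k+1}$. Hence $(\alpha\circ\beta)^n$ is
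constant, and there is exactly one pair $(u,v)$ with $u=\alpha(v)$ and
$v=\beta(u)$. We call it the outcome.

Let $X$ have law $m$, and let $\omega_1,\omega_2$ be the private random devices of
the players, each rich enough to produce a uniform variable. The three are
independent. A strategy of Player 1 is a measurable family $\alpha(x,\omega_1)$ of
pure strategies along one subdivision. A strategy of Player 2 is a measurable
family $\beta(\omega_2)$ of pure strategies. With $(u,v)$ the outcome of
$(\alpha(X,\omega_1),\beta(\omega_2))$, we set
\[
\JR(\alpha,\beta)=E\Big[\int_{t_0}^T\ell(X,s,u(s),v(s))\,ds\Big],
\]
\[
\bV^+(t_0,m)=\inf_\alpha\sup_\beta\JR(\alpha,\beta),\qquad
\bV^-(t_0,m)=\sup_\beta\inf_\alpha\JR(\alpha,\beta).
\]
Any notion of measurable family which makes the outcome a random variable will
do: we shall only construct random open-loop controls for Player 1 and pure
strategies for Player 2.

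\paragraph{Three textbook facts.}
Below, $\Delta(I)$ is the unit simplex of $\R^I$, coordinates are written as
superscripts, and $|\cdot|$ is the Euclidean norm.
\begin{itemize}
\item[(a)] If $f$ is continuous on $Z\times A$, with $Z$ metric and $A$ compact
metric, a minimizer of $f(z,\cdot)$ can be chosen as a Borel function of $z$
\cite[Proposition 7.33]{BS}. Also, by Fubini's theorem, a control which is jointly
Borel in time and in a parameter is a Borel function of that parameter with
values in $L^1$.
\item[(b)] If $X,Y$ are random variables in Polish spaces, there is a Borel map
$\phi$ such that $(X,\phi(X,\theta))$ has the law of $(X,Y)$ when $\theta$ is
uniform on $[0,1]$ and independent of $X$ \cite[Theorem 6.10]{Ka}.
\item[(c)] If $f$ is bounded and lower semicontinuous on $\Delta(I)$, so is its
largest convex minorant $\Vex f$. Each $p\in\Delta(I)$ is the mean of a finitely
valued random point $p'\in\Delta(I)$ with $E[f(p')]=\Vex f(p)$. (Indeed the compact
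set $\{(p,r):f(p)\le r\le\sup f\}$ has a compact convex hull.)
\end{itemize}

\paragraph{Discretization.}
Given $\ep>0$, choose disjoint Borel sets $A_1,\dots,A_I$ whose masses
$\bar p^i=m(A_i)$ are positive, add up to $1$, and satisfy
\begin{equation}\label{cells}
\sum_i\bar p^i\rho_i\le\ep,\qquad\mbox{where }\
\rho_i=\sup_{x,x'\in A_i}\ \sup_{s,a,b}|\ell(x,s,a,b)-\ell(x',s,a,b)|.
\end{equation}
To get them, take a closed ball $B$ with $2Cm(B^c)\le\ep/2$. By uniform
continuity, $B$ can be cut into finitely many cells with $\rho_i\le\ep/2$. Add the
cell $B^c$ and drop the cells of mass zero.

For $p\in\Delta(I)$ let $m[p]=\sum_ip^i\,m(\cdot|A_i)$. This measure is in $\Pi_2$,
and $m[\bar p]=m$. Let $L(s,a,b)\in\R^I$ have coordinates
$\ell(m(\cdot|A_i),s,a,b)$. Then
\[
\ell(m[p],s,a,b)=\langle L(s,a,b),p\rangle,\qquad |L|\le K:=C\sqrt I,
\]
so that $p\mapsto H(s,m[p])$ is $K$-Lipschitz. Given a subdivision, we define on
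$\Delta(I)$
\begin{equation}\label{scheme}
h_k(p)=\int_{S_k}H(s,m[p])\,ds,\qquad w_n=0,\qquad w_k=\Vex(h_k+w_{k+1}).
\end{equation}
Since $\bar p$ is in the relative interior of $\Delta(I)$, the convex function
$w_0$ has a supporting hyperplane there: for some $\xi\in\R^I$,
\begin{equation}\label{xi}
\langle\xi,p\rangle\le w_0(p)\quad\forall p\in\Delta(I),\qquad
\langle\xi,\bar p\rangle=w_0(\bar p).
\end{equation}
The constant $K$ depends on $\ep$ but not on the subdivision. We shall always let
$\tau\to0$ first, and then $\ep\to0$.

\medskip

We end the section with the lemma on which the proof rests. In the game, $g_k$
will be the vector of the payoffs received in the different cells during $S_k$.

\begin{Lemma}\label{key}
There are continuous maps $Q_k:\R^I\to\Delta(I)$ with the following property. Let
$g_0,\dots,g_{n-1}\in\R^I$ satisfy $|g_k|\le K\tau_k$, and put
\[
y_k=\sum_{j<k}g_j,\qquad q_k=Q_k(y_k),\qquad
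r_k=\langle g_k,q_k\rangle-h_k(q_k).
\]
Then
\[
y_n^i\ \ge\ \xi^i+\sum_{k<n}r_k-2K\sqrt{T\tau}\qquad\forall i\in\{1,\dots,I\}.
\]
\end{Lemma}

\noindent{\bf Proof:} Let $\lambda=K\sqrt{T\tau}$ and, for $0\le k\le n$, let
$Q_k(y)$ be the minimizer over $p\in\Delta(I)$ of
\[
F_k(y,p)=\langle y-\xi,p\rangle+w_k(p)+\lambda|p|^2 .
\]
It exists by lower semicontinuity, and strong convexity gives
\begin{equation}\label{strong}
F_k(y,p)\ge F_k(y,Q_k(y))+\lambda|p-Q_k(y)|^2\qquad\forall p\in\Delta(I).
\end{equation}
Adding (\ref{strong}) at $(y,Q_k(y'))$ and at $(y',Q_k(y))$ shows that
$|Q_k(y)-Q_k(y')|\le|y-y'|/(2\lambda)$.

Put $d=|q_{k+1}-q_k|$. We have $w_{k+1}\ge w_k-h_k$, and the map
$\langle g_k,\cdot\rangle-h_k$ is $2K\tau_k$-Lipschitz. Therefore
\begin{align*}
F_{k+1}(y_{k+1},q_{k+1})
&\ge F_k(y_k,q_{k+1})+\langle g_k,q_{k+1}\rangle-h_k(q_{k+1})\\
&\ge F_k(y_k,q_k)+\lambda d^2+r_k-2K\tau_kd\\
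&\ge F_k(y_k,q_k)+r_k-K^2\tau_k^2/\lambda .
\end{align*}
Now $F_0(0,\cdot)\ge0$ by (\ref{xi}), and $\sum_kK^2\tau_k^2/\lambda\le\lambda$.
Summing over $k$ and comparing $q_n$ with the vertex $e_i$ of $\Delta(I)$, we get
\[
y_n^i-\xi^i+\lambda=F_n(y_n,e_i)\ge F_n(y_n,q_n)\ge\sum_{k<n}r_k-\lambda .
\]
\QED

\section{The value as a minimum over martingale measures.}

As in \cite{CR12}, $\MR(t_0,m)$ denotes the set of $\Delta(\R^N)$-valued processes
$(M_s)_{s\in[t_0,T]}$, on any probability space, such that
\begin{itemize}
\item[(i)] for each bounded Borel $f$, the path $s\mapsto M_sf:=\int f\,dM_s$ is
a.s.\ c\`adl\`ag;
\item[(ii)] there is a random variable $X$ of law $m$ whose conditional law given
$\FR^M_s$ is $M_s$ for all $s$, where $(\FR^M_s)$ is the complete right-continuous
filtration generated by $M$.
\end{itemize}
By the tower property, it is enough to check (ii) for some complete
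right-continuous filtration to which $M$ is adapted. Applying (i) to a countable
convergence-determining family of functions, we see that almost every path of $M$
is right-continuous and has at most countably many discontinuities. We set
\[
c(M)=E\Big[\int_{t_0}^TH(s,M_s)\,ds\Big],\qquad
W(t_0,m)=\inf_{M\in\MR(t_0,m)}c(M).
\]

The next statement contains Theorem 3.2 and Proposition 2.5 of \cite{CR12}.

\begin{Theorem}\label{main}
Under Isaacs' condition (\ref{isaacs}), for every $(t_0,m)\in[0,T]\times\Pi_2$,
\[
\bV^-(t_0,m)=\bV^+(t_0,m)=W(t_0,m).
\]
\end{Theorem}

\noindent{\bf Proof:} Since $\bV^-\le\bV^+$, two inequalities are enough.

\medskip
\noindent 1) \underline{$\bV^+(t_0,m)\le W(t_0,m)$}
\medskip

\noindent Take $M\in\MR(t_0,m)$, with its variable $X$, and a subdivision. By (a),
let $u^*(s,\mu)$ be a Borel minimizer of $a\mapsto\max_b\ell(\mu,s,a,b)$. Define a
random control by $u(s)=u^*(s,M_{t_k})$ on $S_k$. By (b), Player 1 can draw a
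control whose joint law with the type is that of $(u,X)$. Let $\alpha$ consist in
playing it, whatever Player 2 does.

Let $\beta$ be a pure strategy and $v=\beta(u)$. The restriction of $u$ to
$[t_0,t_{k+1}]$ is $\FR^M_{t_k}$-measurable, hence so is that of $v$. Conditioning
the payoff of $S_k$ on $\FR^M_{t_k}$ gives
\[
\JR(\alpha,\beta)=\sum_kE\int_{S_k}\ell(M_{t_k},s,u(s),v(s))\,ds
\le\sum_kE\int_{S_k}H(s,M_{t_k})\,ds .
\]
Integrating in $\omega_2$, the right-hand side also bounds the payoff against
random strategies, and thus bounds $\bV^+(t_0,m)$. As $\tau\to0$ it tends to $c(M)$
by dominated convergence, because the paths of $M$ are continuous at almost every
time.

\medskip
\noindent 2) \underline{$W(t_0,m)\le\bV^-(t_0,m)$}
\medskip

\noindent Fix $\ep>0$, the cells (\ref{cells}) and a subdivision. We show that
\begin{equation}\label{chain}
W(t_0,m)\ \le\ w_0(\bar p)\ \le\ \bV^-(t_0,m)+2K\sqrt{T\tau}+T\ep .
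\end{equation}
Letting $\tau\to0$ and then $\ep\to0$ will end the proof.

\medskip
\noindent 2.1) Put $p_{-1}=\bar p$. Using (c) at each step, we obtain a finitely
valued martingale $p_{-1},p_0,\dots,p_{n-1}$ in $\Delta(I)$ such that
\[
E[w_k(p_{k-1})]=E[h_k(p_k)+w_{k+1}(p_k)]\qquad(0\le k<n).
\]
Summing over $k$ gives $w_0(\bar p)=\sum_kE[h_k(p_k)]$. Given the whole sequence,
draw $X$ with law $m[p_{n-1}]$. Since $p\mapsto m[p]$ is linear, $X$ has law $m$, and
its conditional law given $p_0,\dots,p_k$ is $m[p_k]$. So the process equal to
$m[p_k]$ on $S_k$, and to $m[p_{n-1}]$ at time $T$, belongs to $\MR(t_0,m)$. Its cost
is $w_0(\bar p)$, which proves the first inequality of (\ref{chain}).

\medskip
\noindent 2.2) By (\ref{isaacs}) and (a), there is a Borel map
$v^*:[0,T]\times\Delta(I)\to V$ such that
\begin{equation}\label{vstar}
\langle L(s,a,v^*(s,p)),p\rangle\ge H(s,m[p])\qquad\forall a\in U .
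\end{equation}
For $u\in\UR$, define $v=\beta(u)$ successively on $S_0,S_1,\dots$ by
\begin{equation}\label{beta}
y_k=\int_{t_0}^{t_k}L(s,u(s),v(s))\,ds,\qquad q_k=Q_k(y_k),\qquad
v(s)=v^*(s,q_k)\ \mbox{ on }S_k .
\end{equation}
By induction, the restriction of $v$ to $S_k$ is a Borel function of that of $u$ to
$[t_0,t_k]$. Hence $\beta$ is a pure strategy of Player 2.

Apply Lemma \ref{key} to $g_k=y_{k+1}-y_k$. By (\ref{vstar}), every $r_k$ is
nonnegative. Moreover $|\ell(x,\cdot)-L^i|\le\rho_i$ for $x\in A_i$. Thus, for
\emph{every} control $u$ and every $x\in A_i$,
\begin{equation}\label{guarantee}
\int_{t_0}^T\ell(x,s,u(s),\beta(u)(s))\,ds\ \ge\ y_n^i-T\rho_i\ \ge\
\xi^i-2K\sqrt{T\tau}-T\rho_i .
\end{equation}
The right-hand side does not depend on $u$. Taking expectations and using
(\ref{cells}) and (\ref{xi}), we find, for any strategy $\alpha$,
\[
\JR(\alpha,\beta)\ge w_0(\bar p)-2K\sqrt{T\tau}-T\ep .
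\]
This is the second inequality of (\ref{chain}).
\QED

Isaacs' condition entered only through (\ref{vstar}). The formula for the upper
value holds without it, if Player 2 replies to the action of his opponent after a
short delay, as he does in \cite{CR12}.

\begin{Proposition}\label{noisaacs}
The equality $\bV^+=W$ does not require (\ref{isaacs}).
\end{Proposition}

\noindent{\bf Proof:} Only step 2.2 has to be changed. Fix a strategy $\alpha$. It
remains a strategy along any refinement of its subdivision, so we may take $\tau$
as small as we wish. Let $b^*(s,p,a)$ be a Borel maximizer of
$b\mapsto\langle L(s,a,b),p\rangle$, and let $\delta_k\in(0,\tau_k)$. In
(\ref{beta}), let $v$ now be a fixed action on $[t_k,t_k+\delta_k)$, and
$v(s)=b^*(s,q_k,u(s-\delta_k))$ on the rest of $S_k$. This is again a pure strategy
$\beta$. (It is Borel because Lebesgue's differentiation theorem gives a jointly
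Borel version of $(u,s)\mapsto u(s)$.) If $\varpi$ is a bounded modulus of
continuity of $L$, then $r_k\ge-\eta_k$, where
\[
\eta_k=2C\delta_k+\int_{t_k+\delta_k}^{t_{k+1}}
\varpi\big(|u(s)-u(s-\delta_k)|\big)\,ds .
\]
In the outcome of $(\alpha,\beta)$, the restriction of $u$ to $S_k$ does not depend
on $\delta_k,\dots,\delta_{n-1}$. By the continuity of translations in $L^1$ and
dominated convergence, we can therefore choose $\delta_0,\delta_1,\dots$ in turn so
that $E[\eta_k]\le\ep/n$. Lemma \ref{key} and step 2.1 then give
$\JR(\alpha,\beta)\ge W(t_0,m)-2K\sqrt{T\tau}-(T+1)\ep$. Hence
$\sup_\beta\JR(\alpha,\beta)\ge W(t_0,m)$.
\QED

We turn to the existence of a minimizer, which is Theorem 3.3 of \cite{CR12}. We
write ${\bf d}_1$ for the Monge--Kantorovich distance.

\begin{Theorem}\label{exists}
There is $M\in\MR(t_0,m)$, with c\`adl\`ag paths for ${\bf d}_1$, such that
$c(M)=W(t_0,m)$.
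\end{Theorem}

To obtain the form given in \cite{CR12}, replace $M$ by $m$ before $t_0$ and by
$\delta_X$ from time $T$ on, and take the law of this process.

The theorem follows from the fact that $c(M)$ can be approximated, uniformly in
$M$, using finitely many times. This is the quadratic variation bound of \cite{AM};
see \cite{GR} for another measure-valued version.

\begin{Lemma}\label{sample}
Fix $\ep$, the cells (\ref{cells}) and a subdivision. Let $X$ have law $m$, and let
$M\in\MR(t_0,m)$ be its conditional law along a filtration $(\FR_s)$. Let
$\nu_0,\dots,\nu_n$ be its conditional laws given $\sigma$-fields
$\GR_{t_0},\dots,\GR_{t_n}$ such that $\GR_{t_k}\subset\FR_s\subset\GR_{t_{k+1}}$ for
$s\in S_k$. Then
\[
\Big|c(M)-\sum_kE\int_{S_k}H(s,\nu_k)\,ds\Big|\le K\sqrt{T\tau}+2T\ep .
\]
\end{Lemma}

\noindent{\bf Proof:} If $\nu$ is a conditional law of $X$, then
$\hat\nu=(\nu(A_i))_i$ lies a.s.\ in $\Delta(I)$, and
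\[
E|H(s,\nu)-H(s,m[\hat\nu])|\le E\sum_i\rho_i\,\nu(A_i)\le\ep .
\]
Hence $E|H(s,M_s)-H(s,\nu_k)|\le K\,E|\hat M_s-\hat\nu_k|+2\ep$. Martingale
increments being orthogonal,
\[
\sum_k\int_{S_k}E|\hat M_s-\hat\nu_k|^2\,ds
\le\tau\sum_k\big(E|\hat\nu_{k+1}|^2-E|\hat\nu_k|^2\big)\le\tau .
\]
We conclude by the Cauchy--Schwarz inequality.
\QED

\noindent{\bf Proof of Theorem \ref{exists}:} Let $(M^j)$ be a minimizing sequence,
with associated variables $X^j$. Let $D$ be the set of all points of the dyadic
subdivisions of $[t_0,T]$. The sets $\{\mu:\int|x|^2d\mu\le R\}$ are weakly compact,
and $E\int|x|^2dM^j_t=\int|x|^2dm$. So the laws of $(X^j,(M^j_t)_{t\in D})$ are tight
on the countable product $\R^N\times\Delta(\R^N)^D$. Along a subsequence they
converge to the law of some $(X,(\mu_t)_{t\in D})$, and $X$ has law $m$.

For $t\in D$, let $\GR_t$ be the completed $\sigma$-field generated by the $\mu_s$
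with $s\in D$, $s\le t$. If $f$ and $G$ are bounded and continuous and
$s_1,\dots,s_l\le t$ belong to $D$, the identity
\[
E\big[(f(X^j)-M^j_tf)\,G(M^j_{s_1},\dots,M^j_{s_l})\big]=0
\]
passes to the limit. Thus $\mu_t$ is the conditional law of $X$ given $\GR_t$.

Put $\FR_s=\bigcap_{t\in D,\,t>s}\GR_t$ for $s<T$, and $\FR_T=\GR_T$. We use the
standard regularization theorem: the conditional laws of a random variable in
$\R^N$ along a complete right-continuous filtration have a version $M$ with weakly
c\`adl\`ag paths (see \cite{Ho} or \cite[Proposition 3.4]{BPSZ}). Then (i) holds for
continuous $f$. It extends to Borel $f$ by the monotone class theorem, because, if
$f_l\to f$ boundedly and pointwise, Doob's inequality makes the convergence
$M_sf_l\to M_sf$ a.s.\ uniform in $s$ along a subsequence. So $M\in\MR(t_0,m)$.
Doob's inequality also gives $\sup_s\int|x|^2dM_s<\infty$ a.s., so the paths are
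c\`adl\`ag for ${\bf d}_1$.

Finally, take a dyadic subdivision. Lemma \ref{sample} applies to $M^j$ with
$\nu_k=M^j_{t_k}$, and to $M$ with $\nu_k=\mu_{t_k}$. The sum
$\sum_k\int_{S_k}H(s,\nu_k)\,ds$ is a bounded continuous function of $(\nu_k)$.
Letting $j\to\infty$, we obtain
\[
|c(M)-W(t_0,m)|\le2K\sqrt{T\tau}+4T\ep .
\]
It remains to let $\tau\to0$ and then $\ep\to0$.
\QED

\section{The value as a largest subsolution.}

The same construction yields Proposition 4.1 of \cite{CR12}. In this section we
assume (\ref{isaacs}), and that $\ell$ is Lipschitz in $x$, uniformly in the other
variables. We write $\bV$ for the value and endow $\Pi_2$ with ${\bf d}_1$.

A continuous function of one variable is nondecreasing if and only if its
derivative is nonnegative in the viscosity sense \cite[Chapter II]{BCD}. For a
continuous $w$, the subsolution inequality $\frac{d}{dt}w(t,m)+H(t,m)\ge0$ on $(0,T)$
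is therefore equivalent to
\begin{equation}\label{sub}
w(t,m)\le\int_t^{t'}H(s,m)\,ds+w(t',m)\qquad\forall\,0\le t\le t'\le T .
\end{equation}

\begin{Proposition}
Among the continuous maps $w:[0,T]\times\Pi_2\to\R$ which vanish at time $T$, are
convex in $m$ and satisfy (\ref{sub}) for all $m$, the largest one is $\bV$.
\end{Proposition}

\noindent{\bf Proof:} For a pure strategy $\beta$, let
\[
\varphi_\beta(x)=\inf_{u\in\UR}\int_{t_0}^T\ell(x,s,u(s),\beta(u)(s))\,ds .
\]
These functions are bounded and Lipschitz, uniformly in $\beta$ and $t_0$. Since
$\JR(\alpha,\beta)\ge\int\varphi_\beta\,dm$ for all $\alpha$, we deduce from
(\ref{chain}) and (\ref{guarantee}) that
$\bV(t_0,m)=\sup_\beta\int\varphi_\beta\,dm$. So $\bV$ is convex and Lipschitz in $m$.

Let $t<t'$. Extending an element of $\MR(t',m)$ by the constant $m$ on $[t,t')$ shows
that $\bV=W$ satisfies (\ref{sub}). Restricting an element of $\MR(t,m)$ to $[t',T]$
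gives $\bV(t',m)\le\bV(t,m)+C(t'-t)$. Hence $\bV$ is also Lipschitz in time, and
clearly $\bV(T,\cdot)=0$.

Conversely, let $w$ have the stated properties. The map $p\mapsto w(t_k,m[p])$ is
convex and at most $h_k(p)+w(t_{k+1},m[p])$. By backward induction, it is at most
$w_k(p)$. Thus $w(t_0,m)\le w_0(\bar p)$, and (\ref{chain}) gives
$w(t_0,m)\le\bV(t_0,m)$.
\QED

\end{document}
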